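# Limit laws for the cover time of branching random walk on Hamming graphs, at every branching rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang determined the cover time of branching random walk on $\{0,\dots,b-1\}^d$ up to an $O_{\mathbb P}(1)$ error when the branching rate $\lambda$ is at most the jump rate, and left faster branching open. We treat every $\lambda>0$ and identify the limit law of the error. For $b=2$ it is given by an infimum of martingale limits, with explicit centering. For $b\ge3$ the cover time, centered at its median, has a Gumbel limit.

## 1. Introduction

Fix $b\ge2$ and $\lambda>0$. Start one particle at the origin of $\mathbb H=\{0,\dots,b-1\}^d$. Each particle jumps to a uniform neighbour at rate $1$ and splits in two at rate $\lambda$. Let $V_t$ be the set of particles at time $t$, with positions $X_v(t)$, and let $Z_t=|V_t|$. The genealogy is a Yule tree, so $e^{-\lambda t}Z_t\to W\sim\mathrm{Exp}(1)$ almost surely [AN]. Let $\tau_y$ be the first time $y$ is visited, and let $\tau_{\rm cov}=\max_y\tau_y$.

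Put $\beta=b/(b-1)$, and let $x_\star$ be the unique zero of $\Phi(x)=\lambda x-\log b+\log(1-e^{-\beta x})$. Define
$$
R=\frac{1+(b-1)e^{-\beta x_\star}}{1-e^{-\beta x_\star}},\qquad
\chi=\Phi'(x_\star)=\lambda+\frac{R-1}{b-1},\qquad
\gamma=\frac{\chi+1-\lambda}{\chi}.
$$

### Previous results

Blanchet and Zhang [BZ1] showed that $\tau_{\rm cov}$ has order $d$ for $\lambda<1$. They also found a phase transition at $\lambda=1$ for passage times to nearby vertices. Their later paper [BZ2] treats passage times in a random environment. The best result on the cover time that I know of is Zhang's [Z]: for $\lambda\le1$,
$$
\tau_{\rm cov}=x_\star d+O_{\mathbb P}(1)+\begin{cases}\chi^{-1}\log\log d,&b=2,\\ \lambda^{-1}\log d,&b\ge3.\end{cases}\tag{1}
$$
That paper leaves $\lambda>1$ open and gives no limit law. Its proofs use $(R-1)^2<\lambda$ when $b=2$ and $R-1<\lambda$ when $b\ge3$. Both inequalities can fail for $\lambda>1$.

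### New results

Place Poisson points at rate $1/(b-1)$ on the Yule tree and number them $1,2,\dots$ chronologically. Let $D_v(t)\subset\mathbb N$ be the set of points on the ancestral line of $v\in V_t$. For finite $S\subset\mathbb N$ put
$$
M_S(t)=e^{-\chi t}\sum_{v\in V_t}R^{|D_v(t)\triangle S|}.
$$

**Theorem 1.** *Let $b=2$ and $\lambda>0$. Almost surely the limits $M_S=\lim_{t}M_S(t)$ exist, and $M_*:=\inf_SM_S\in(0,\infty)$. With $\kappa=\max_{k\in\mathbb N}kR^{-k}$,*
$$
\chi(\tau_{\rm cov}-x_\star d)-\log\log d\ \Longrightarrow\ \log\frac{\kappa}{\gamma M_*}.
$$

**Theorem 2.** *Let $b\ge3$ and $\lambda>0$. There is a bounded deterministic sequence $(c_d)$ such that*
$$
\lambda(\tau_{\rm cov}-x_\star d)-\log d-c_d\ \longrightarrow\ -\log W\quad\text{in probability}.
$$
*The limit is standard Gumbel. In particular, for every $x\in\mathbb R$,*
$$
\mathbb P\big(\tau_{\rm cov}\le\operatorname{median}(\tau_{\rm cov})+x\big)\to2^{-e^{-\lambda x}}.
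$$

Thus (1) holds for all $\lambda>0$, with no transition at $\lambda=1$. The limit laws are also new for $\lambda\le1$. I do not prove that $c_d$ converges. It is given in (14) in terms of the zero of a random free energy.

The maximum defining $\kappa$ is attained at $k=\lceil1/(R-1)\rceil$, which equals $3$ when $\lambda=1$. The sharp lower bound in Theorem 1 comes from vertices at distance $k$ from a random centre near the antipode. The randomness of the centre matters: if the first point precedes the first split, then $M_{\{1\}}=M_\emptyset/R$.

### Method and credit

No result of [Z] is assumed, but several ideas come from it:

- the weight $R$ per mutation and its martingale;
- Jensen and Cauchy–Schwarz bounds for unfavourable mutations;
- a short terminal time window, analysed by packing, factorial moments and a coupon-collector argument as in [FLM].

Moments of order slightly above one are classical for branching random walks [Bi]. The proof of Lemma 3 uses a discrete form of the martingale property of Föllmer's drift; see [L, ELL] for that drift.

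The main new ingredients are a sharp hitting estimate for all $\lambda$ (Proposition 5), a sharp non-covering criterion (Lemma 7), and the analysis of a partition function over targets (Section 6).

## 2. Preliminaries

"Whp" means with probability tending to one as $d\to\infty$. Constants $c,C>0$ do not depend on $d$. The natural filtration is $(\mathcal F_t)$, and $\mathbb P_x$ refers to one initial particle at $x$. The *overlap* $\mathrm{ov}(x,y)$ is the number of coordinates in which $x$ and $y$ agree. We write $\ell(y)$ for the number of zeros of $y$.

With $k=\mathrm{ov}(x,y)$, a single walk has kernel
$$
P_t(x,y)=b^{-d}\big(1+(b-1)e^{-\beta t/d}\big)^k\big(1-e^{-\beta t/d}\big)^{d-k}.\tag{2}
$$
We use the many-to-one formula freely: the expected number of particles in $V_t$ whose path has a given property is $e^{\lambda t}$ times the probability of that property for one walk. We also use the von Bahr–Esseen inequality [BE]: martingale differences $\xi_j$ satisfy $\mathbb E|\sum\xi_j|^p\le2\sum\mathbb E|\xi_j|^p$ for $1\le p\le2$.

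**Marks.** The process can be built by placing marks on the Yule tree at rate $\beta$. Each mark has an independent uniform label $(i,a)\in[d]\times\{0,\dots,b-1\}$, and sets coordinate $i$ of its particle to $a$.

If two starting points are run with the same marks, inclusion between their sets of agreement with $y$ is preserved. By symmetry, $\mathbb P_x(\tau_y\le t)$ is therefore a nondecreasing function of $\mathrm{ov}(x,y)$.

**Lemma 3.** *If $p\in(1,2)$ is close enough to $1$, then*
$$
\zeta:=p\chi-\lambda-\frac{R^p-1}{b-1}>0,
$$
*and there is $c>0$ such that, for all $x,y\in\mathbb H$, $t\in[x_\star d/2,2x_\star d]$ and $0\le r\le t$,*
$$
\sum_zP_r(x,z)P_{t-r}(z,y)^p\le P_t(x,y)^{1+(p-1)(1-r/t)}\,e^{-c\min(r,t-r)}.\tag{3}
$$

*Proof.* Both sides of (3) factor over coordinates, with times divided by $d$. So take $d=1$ and identify the state space with $\mathbb Z_b$. Let $\xi$ be the walk from $x$ conditioned on $\xi_t=y$. For $u\in\mathbb Z_b\setminus\{0\}$ set
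$$
h_r(z)=P_{t-r}(z,y),\qquad \rho_u(r)=\frac{h_r(\xi_r+u)}{h_r(\xi_r)},\qquad K(r)=\mathbb E\log\frac{h_r(\xi_r)}{h_0(x)}.
$$
The function $K$ is continuous on $[0,t]$, with $K(0)=0$ and $K(t)=-\log P_t(x,y)$. The bridge jumps by $u$ at rate $\rho_u(r)/(b-1)$. Together with the backward equation for $h$, this gives
$$
K'(r)=\frac1{b-1}\sum_{u\ne0}\mathbb E\,\phi(\rho_u(r)),\qquad \phi(\rho)=\rho\log\rho-\rho+1 .
$$
By translation invariance, $h_r(\cdot+u)$ is space-time harmonic for the unconditioned walk. Hence $\rho_u$ is a martingale on $[0,t)$ under the bridge law. Its increments are nondegenerate and $\phi$ is strictly convex, so $K'$ is strictly increasing. Consequently
$$
K(r)/r<K(t)/t\qquad(0\le r<t),\tag{4}
$$
where the left side means $K'(0)$ at $r=0$.

For $x\ne y$, $t=x_\star$ and $r=0$, (4) reads $\phi(R)/(b-1)<\lambda$. Equivalently, $R\log R/(b-1)<\chi$. So $\zeta$, which vanishes at $p=1$, has positive derivative there.

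Write $\varepsilon=p-1$. Inequality (3) says that
$$
\Gamma(\varepsilon,r,t):=\log\mathbb E[h_r(\xi_r)^\varepsilon]-\varepsilon(1-r/t)\log P_t(x,y)\le-c\min(r,t-r).
$$
First suppose $w=t-r\le w_0<\min(1,x_\star/4)$. By (2), $\mathbb P(\xi_r\ne y)\ge c_1w$, and $h_r(z)\le w$ for $z\ne y$. Hence
$$
\Gamma\le-c_1w(1-w_0^\varepsilon)+C_1\varepsilon w,
$$
with $c_1,C_1$ independent of $w_0$ and $\varepsilon$. Fix $w_0$ with $c_1\log(1/w_0)>2C_1$. For all small $\varepsilon$ we then have $\Gamma\le-C_1\varepsilon w$.

On the remaining compact region $r\le t-w_0$, the function $\Gamma$ is smooth and vanishes when $\varepsilon=0$ or $r=0$. So $\Gamma/(\varepsilon r)$ extends continuously to these values. At $\varepsilon=0$ it equals $K(r)/r-K(t)/t$, which is negative by (4). By compactness, $\Gamma\le-c\varepsilon r$ for all small $\varepsilon$. ∎

Fix such a $p$ from now on. Write $\omega_v(t)=e^{-\chi t}R^{|D_v(t)|}$ and $M(t)=M_\emptyset(t)=\sum_v\omega_v(t)$.

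**Lemma 4.** *We have $\mathbb E\sum_v\omega_v(t)^p=e^{-\zeta t}$. The process $M(t)$ is a mean-one martingale bounded in $L^p$, and its limit $M$ is almost surely positive.*

*Proof.* The identity and the martingale property follow from many-to-one and the Poisson generating function. Also $\mathbb EM(1)^p\le e^{R^p-1}\mathbb EZ_1^p<\infty$. Applying von Bahr–Esseen to the families of the particles in $V_j$ gives
$$
\mathbb E|M(j+1)-M(j)|^p\le2e^{-\zeta j}\,\mathbb E|M(1)-1|^p .
$$
So $M(t)$ converges in $L^p$ and $\mathbb EM=1$. The number $q=\mathbb P(M=0)<1$ satisfies $q=\mathbb Eq^{Z_1}$, which forces $q=0$. ∎

For a fixed target $y$, the marks $(i,a)$ with $a=y_i$ have rate $1/(b-1)$, and only they can increase the overlap with $y$. Building $M(t)$ from these marks, we get under $\mathbb P_x$
$$
e^{-\chi t}\sum_{v\in V_t}R^{\mathrm{ov}(X_v(t),y)}\le R^{\mathrm{ov}(x,y)}M(t).\tag{5}
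$$
The same holds when all overlaps are restricted to a fixed set of coordinates.

## 3. Hitting one vertex

Let $J_y(t)$ be the number of jumps into $y$ by time $t$. Each particle jumps into $y$ at rate at most $1/d$, so
$$
\mathbb E_zJ_y(t)\le e^{\lambda t}/(\lambda d)\qquad\text{for all }z.\tag{6}
$$
Put $\mu(w,k)=\gamma e^{\chi w}R^k$.

**Proposition 5.** *Let $k=\mathrm{ov}(x,y)$ and $t=x_\star d+w$.*

*(a) Uniformly for $|w|,k\le d^{1/3}$, we have $\mathbb E_xJ_y(t)=(1+o(1))\mu(w,k)$.*

*(b) For each $\eta\in(0,1)$ there is $\delta>0$ such that, for all large $d$, all $x,y$ and all $|w|\le d^{1/4}$,*
$$
\mathbb P_x(\tau_y\le t)\ge(1-\eta)\min\{\mu(w,k),\delta\}.
$$

*Proof.* (a) Let $m_r=e^{\lambda r}P_r(x,y)$. Taylor expansion of (2) gives
$$
\log m_t=\chi w+k\log R+O\big((w^2+k|w|)/d\big).
$$
Differentiating (2) shows that $P_r(x,y)$ is nondecreasing in $r$ when $k\le d/b$. Thus $m_{t-u}\le e^{-\lambda u}m_t$, and dominated convergence gives $\int_0^tm_r\,dr\sim m_t/\chi$. The forward equation is $m_r'=\frac{d}{dr}\mathbb E_xJ_y(r)+(\lambda-1)m_r$, with $m_0=0$. Therefore
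$$
\mathbb E_xJ_y(t)=m_t+(1-\lambda)\int_0^tm_r\,dr\sim\gamma m_t .
$$

(b) It suffices to treat the case $|w|,k=O(d^{1/4})$ and $\mu:=\mu(w,k)\le\delta$. Indeed, $\mu\le\delta$ forces $k=O(d^{1/4})$. If $\mu>\delta$, use monotonicity: first lower $k$ to $O(d^{1/4})$ while keeping $\mu>\delta$, then lower $w$ until $\mu=\delta$. We take $\delta$ small enough that $m_t\le1$.

Fix $L$ with $e^{-\chi L}<\eta/3$. Call a jump *counted* if it lands in $y$ during $(t-L,t]$. Define:

- $N$, the number of counted jumps;
- $N_1$, the number of counted jumps with an earlier counted jump on their ancestral line;
- $N_2$, the number of splits both of whose subtrees contain a counted jump.

An antichain of $j\ge1$ points in a binary tree spans a subtree with $j-1$ branch points. Hence
$$
\mathbf 1_{\{N\ge1\}}\ge N-N_1-N_2 .
$$
By (a), $\mathbb EN=(1-e^{-\chi L}+o(1))\mu$. By (6), $\mathbb EN_1\le e^{\lambda L}(\lambda d)^{-1}\mathbb EN=o(\mu)$.

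Let $f_r(z)$ be the probability that the descendants of a particle at $z$ at time $r$ make a counted jump. Then
$$
\mathbb EN_2=\lambda\int_0^tQ(r)\,dr,\qquad Q(r)=e^{\lambda r}\sum_zP_r(x,z)f_r(z)^2 .
$$
After a counted jump, a given line of descent stays at $y$ until time $t$ with probability at least $e^{-L}$. So $f_r(z)\le e^Le^{\lambda(t-r)}P_{t-r}(z,y)$. Using $f^2\le f^p$ and (3), we obtain
$$
Q(r)\le e^{2L}m_t^{1+(p-1)(1-r/t)}e^{-c\min(r,t-r)}.
$$
Bounding one factor $f_r(z)$ by (6) instead gives $Q(r)\le e^Lm_te^{\lambda(t-r)}/(\lambda d)$. Use the first bound on $[0,t/2]$ and both bounds on $[t/2,t]$:
$$
\mathbb EN_2\le C_Lm_t\Big(m_t^{(p-1)/2}+\int_0^\infty\min\{e^{-cu},e^{\lambda u}/d\}\,du\Big).
$$
The integral tends to zero. So $\mathbb EN_2\le\eta\mu/3$ for small $\delta$ and large $d$, which proves (b). ∎

## 4. Two covering lemmas

**Lemma 6.** *Let $r,\ell_0\to\infty$ with $r,\ell_0\le\log^2d$, and put $c_0=\log R/(2\chi)$. Let $\mathcal A\subset\{y:\ell(y)\ge\ell_0\}$ be deterministic, with $\log|\mathcal A|=o(e^{\lambda r})$. Then whp $\mathcal A$ is covered by time $x_\star d+r-c_0\ell_0$.*

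*Proof.* Let $N_i$ be the number of particles in $V_r$ whose $i$th coordinate is nonzero. Decomposing pairs of particles by their splitting time gives
$$
\mathbb EN_i^2\le e^{\lambda r}\frac rd+2\lambda e^{2\lambda r}\int_0^re^{-\lambda u}\Big(\frac ud+\frac{r^2}{d^2}\Big)du\le\frac{Ce^{2\lambda r}}d .
$$
Hence $\sum_i(N_i/Z_r)^2=O_{\mathbb P}(1)$. By Cauchy–Schwarz, whp $\sum_{i:y_i=0}N_i/Z_r\le\ell(y)/4$ for all $y\in\mathcal A$ simultaneously.

On this event, for each $y\in\mathcal A$, at least half of $V_r$ has overlap at least $\ell_0/2$ with $y$. Since $\mu(-c_0\ell_0,\ell_0/2)=\gamma$, Proposition 5(b) shows that each of these particles has a descendant hitting $y$ in time with probability at least $c$. The conditional probability of failure is at most $|\mathcal A|e^{-cZ_r/2}$, which tends to zero in probability. ∎

**Lemma 7.** *Fix $\epsilon\in(0,1)$. For each $d$, start the process from finitely many particles at positions $(x_u)$. Let $T=x_\star d+w$ with $|w|\le d^{1/4}$, and let $\mathcal C\subset\mathbb H$ satisfy $h:=\log|\mathcal C|\to\infty$. Write $\mu_{u,y}=\mu(w,\mathrm{ov}(x_u,y))$ and $\mu_y=\sum_u\mu_{u,y}$. Suppose that*
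$$
\max_{u,\ y\in\mathcal C}\mu_{u,y}\to0,\qquad \max_{y\in\mathcal C}\mu_y\le(1-\epsilon)h,
$$
*and that one of the following holds:*

*(A) distinct points of $\mathcal C$ are at distance at least $d/\sqrt{\log d}$;*

*(B) $h=O(\log d)$, and every vertex has at most $d^{1-\epsilon}$ neighbours in $\mathcal C$.*

*Then whp some point of $\mathcal C$ is unvisited at time $T$.*

The lemma holds for every sequence of data. It therefore applies conditionally to random data that satisfy the hypotheses with deterministic bounds.

*Proof.* Put $L=\frac2{\lambda+\chi}\log h$. Since $\lambda<\chi$ and $h\le d\log b$, we have $he^{-\chi L}\to0$ and $\bar q:=e^{\lambda L}/(\lambda d)\to0$. The hypotheses force all overlaps $\mathrm{ov}(x_u,y)$ to be $O(d^{1/4})$. By Proposition 5, uniformly in $y\in\mathcal C$,
$$
\mathbb EJ_y(T)=\mu_y+o(h),\qquad\mathbb P(\tau_y\le T-L)=o(1),\qquad\mathbb P(\tau_y>T)\le e^{-\mu_y+o(h)}.\tag{7}
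$$
Let $\mathcal G=\mathcal F_{T-L}$. For $v\in V_{T-L}$, let $S_v$ be the set of points of $\mathcal C$ into which descendants of $v$ jump during $(T-L,T]$. These sets are independent given $\mathcal G$, and $\mathbb P(y\in S_v\mid\mathcal G)\le\bar q$ by (6). Define
$$
\Lambda_y=\sum_v\mathbb P(y\in S_v\mid\mathcal G),\qquad\Delta_y=\sum_v\mathbb P(y\in S_v,\ |S_v|\ge2\mid\mathcal G).
$$

*Step 1: $\mathbb E(\Lambda_y-\mu_y)^+=o(h)$.* By conditional independence,
$$
\mathbb P(\tau_y>T)\ge\mathbb E\big[\mathbf 1_{\{\tau_y>T-L\}}e^{-\Lambda_y/(1-\bar q)}\big].
$$
For fixed $\eta>0$, (7) then gives $\mathbb P(\Lambda_y\le\mu_y-\eta h)\le o(1)+e^{-\eta h+o(h)}$. Thus $\mathbb E(\mu_y-\Lambda_y)^+=o(h)$. The claim follows because $\mathbb E\Lambda_y\le\mathbb EJ_y(T)=\mu_y+o(h)$.

*Step 2: $\sum_y\mathbb E\Delta_y=o(|\mathcal C|)$.* In case (A), $|S_v|\ge2$ requires some line of descent to make at least $j=d/(2\sqrt{\log d})$ jumps in time $L=O(\log d)$. The bound on $\mu_y$ implies that there are at most $e^d$ initial particles. By many-to-one and the Poisson tail bound,
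$$
\mathbb E\Delta_y\le e^{d+\lambda T}(eL/j)^j=o(1).
$$

In case (B), let $J$ count the jumps into $\mathcal C$ made by one family in time $L$. For every starting point $z$, we have $\mathbb E_zJ\le f:=e^{\lambda L}d^{-\epsilon}/\lambda$. Pairs of such jumps on one ancestral line have expected number at most $f\,\mathbb E_zJ$. Pairs separating at time $r$ have intensity at most $\lambda f\,\mathbb E_zJ$, by bounding the mean of one subtree by $f$. So $\mathbb E_zJ(J-1)\le2f(1+\lambda L)\mathbb E_zJ$. Since $|S_v|\mathbf 1_{\{|S_v|\ge2\}}\le J(J-1)$ for the family of $v$,
$$
\sum_y\mathbb E\Delta_y\le2f(1+\lambda L)\sum_y\mathbb EJ_y(T)=O(fLh|\mathcal C|)=o(|\mathcal C|).
$$

*Step 3: conclusion.* Fix $\eta>0$. By (7), Steps 1 and 2, and Markov's inequality, whp the $\mathcal G$-measurable set
$$
\mathcal C'=\{y\in\mathcal C:\ \tau_y>T-L,\ \Lambda_y\le(1-\epsilon/2)h,\ \Delta_y\le\eta\}
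$$
has at least $|\mathcal C|/2$ points. Work conditionally on $\mathcal G$, on this event.

Let $U$ count the $y\in\mathcal C'$ lying in no $S_v$. Let $U'\ge U$ count the $y\in\mathcal C'$ for which no $S_v$ *equals* $\{y\}$. Then
$$
\mathbb EU'\ge\tfrac12\exp\Big(h-\frac{(1-\epsilon/2)h}{1-\bar q}\Big)\to\infty.
$$
For $y\ne y'$ the events $\{S_v=\{y\}\}$ and $\{S_v=\{y'\}\}$ are disjoint. So the indicators summed in $U'$ are pairwise negatively correlated, and $\operatorname{Var}U'\le\mathbb EU'$.

Given that no $S_v$ equals $\{y\}$, the probability that some $S_v$ contains $y$ is at most $\Delta_y/(1-\bar q)\le2\eta$. Thus $\mathbb E(U'-U)\le2\eta\,\mathbb EU'$, and
$$
\mathbb P(U=0)\le\mathbb P(U'<\tfrac12\mathbb EU')+\mathbb P(U'-U\ge\tfrac12\mathbb EU')\le\frac4{\mathbb EU'}+4\eta .
$$
Since $\eta$ is arbitrary, the lemma follows. ∎

## 5. Proof of Theorem 1

In this section $b=2$.

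**Lemma 8.** *Almost surely the following hold.*

*(a) For every finite $S$, $M_S(t)$ converges to a finite limit $M_S$.*

*(b) There is a random $c'>0$ such that, for all large $t$, $M_S(t)\ge c'R^{|S|/2}$ simultaneously for all finite $S$. In particular $M_*>0$.*

*(c) For all $\ell\in\mathbb N$ and $\eta>0$ there is a random $n$ such that, for all large $t$, $M_S(t)\ge(1-\eta)M_*R^{|S\setminus[n]|}$ simultaneously for all $|S|\le\ell$.*

*Proof.* For an integer $j$ and $u\in V_j$, let $Y_u(t)$ be the contribution of the descendants of $u$ to $M(t)$. By Lemma 4, $Y_u(t)$ converges to a limit $Y_u$, and $\mathbb E\sum_{u\in V_j}Y_u^p=e^{-\zeta j}\mathbb EM^p$. Hence $m_j:=\max_{u\in V_j}Y_u\to0$ almost surely. Let $n_j$ be the number of points by time $j$. Each later point lies in the family of exactly one $u\in V_j$.

(a) If $S\subset[n_j]$ and $t\ge j$, then $M_S(t)=\sum_{u\in V_j}Y_u(t)R^{|S|-2|S\cap D_u(j)|}$, which converges.

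(b) Choose $j$ with $m_j<M/4$, and sample $v\in V_t$ with probability $\omega_v(t)/M(t)$. For large $t$, each point outside $[n_j]$ belongs to $D_v(t)$ with probability at most $1/4$. Jensen's inequality gives
$$
M_S(t)\ge M(t)R^{|S|-2(n_j+|S|/4)} .
$$

(c) Choose $j$ with $\ell R^\ell m_j<\eta M_*/2$. Put $n=n_j$ and $S_0=S\cap[n]$. Discarding the at most $\ell$ families that contain a point of $S\setminus S_0$ gives
$$
M_S(t)\ge R^{|S\setminus S_0|}\Big(M_{S_0}(t)-\ell R^\ell\max_{u\in V_j}Y_u(t)\Big).
$$
There are finitely many possible $S_0$, so (c) follows from (a). ∎

Construct the walks for all $d$ from the same tree and points, letting each point flip an independent uniform coordinate. Put $s=\sqrt{\log d}$. The expected number of points by time $s$ is $d^{o(1)}$. So whp there are at most $d^{1/4}$ of them and they flip distinct coordinates.

On this event, relabel the coordinates so that point $i$ flips coordinate $i$, for all points up to time $s$. If $y_S$ is the vertex with zero set $S\subset[d]$, then $\mathrm{ov}(X_v(s),y_S)=|D_v(s)\triangle S|$.

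Fix $a>0$ and define $T$ by $\gamma e^{\chi(T-x_\star d)}=a\log d$. For the process restarted at time $s$, with remaining time $T-s$, the quantities of Lemma 7 are
$$
\mu_{v,y_S}=a(\log d)\,e^{-\chi s}R^{|D_v(s)\triangle S|},\qquad\mu_{y_S}=aM_S(s)\log d .
$$
By Lemma 4 and Markov's inequality, whp $\max_v\omega_v(s)\le e^{-\zeta s/(2p)}$. So for each fixed $C$, whp
$$
\max_{v,\ |S|\le C\log\log d}\mu_{v,y_S}\le(\log d)^{O(1)}e^{-\zeta s/(2p)}\to0.\tag{8}
$$

**Upper bound.** Apply Lemma 6 with $r=2\lambda^{-1}\log d$ and $\ell_0=r/c_0$. This leaves only $e^{O(\log^2d)}$ vertices. Apply it again to those, with $r=3\lambda^{-1}\log\log d$ and $\ell_0=r/c_0$. We find that whp every vertex with more than $C\log\log d$ zeros is visited by time $x_\star d\le T$.

By (8) and Proposition 5(b), whp the conditional probability given $\mathcal F_s$ that one of the remaining vertices is unvisited at time $T$ is at most
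$$
\Sigma_d=\sum_{S\subset[d]}d^{-(1-o(1))aM_S(s)},
$$
where the $o(1)$ is deterministic.

We claim that $\Sigma_d\to0$ almost surely on $\{aM_*>\kappa\}$. By Lemma 8(b), there is a random $\ell$ such that, for large $d$, $aM_S(s)\ge4|S|$ whenever $|S|>\ell$. These sets contribute at most $\sum_{m>\ell}d^{m}d^{-2m}\to0$. Next choose $\eta$ with $(1-\eta)aM_*>\kappa$. By Lemma 8(c), the other sets contribute at most
$$
2^n\sum_{k=0}^\ell d^{\,k-(1-o(1))(1-\eta)aM_*R^k}.
$$
This tends to zero because $\kappa R^k\ge k$, proving the claim.

Since $\Sigma_d$ is $\mathcal F_s$-measurable, for every $\epsilon>0$ we have
$$
\mathbb P(\tau_{\rm cov}>T,\ aM_*>\kappa)\le\epsilon+\mathbb P(\Sigma_d>\epsilon,\ aM_*>\kappa)+o(1)=\epsilon+o(1).
$$

**Lower bound.** The event $\{aM_*<\kappa\}$ is a countable union of events $E=\{aM_{S_0}<(1-3\epsilon)\kappa\}$, with $S_0$ finite and $\epsilon\in(0,1/3)$ rational. Fix one such $E$, and choose $k$ with $kR^{-k}=\kappa$.

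Let $\mathcal C$ consist of the vertices $y_{S_0\cup K}$, where $K$ ranges over the $k$-subsets of the last $\lfloor d^{1-\epsilon}\rfloor$ coordinates. Whp none of these vertices is visited by time $s$. We have $h=(1-\epsilon+o(1))k\log d$. Condition (B) holds because $\mathcal C$ lies in a subcube of dimension at most $d^{1-\epsilon}$.

On the $\mathcal F_s$-measurable event $\{aM_{S_0}(s)<(1-3\epsilon)\kappa\}$, every $y\in\mathcal C$ satisfies
$$
\mu_y=aR^kM_{S_0}(s)\log d\le(1-3\epsilon)k\log d\le(1-\epsilon)h
$$
for large $d$. On $E$, that event holds for all large $d$. So (8) and Lemma 7 give $\mathbb P(\{\tau_{\rm cov}\le T\}\cap E)\to0$. Hence $\mathbb P(\tau_{\rm cov}\le T,\ aM_*<\kappa)\to0$.

Both bounds hold for every $a>0$. Therefore $\gamma e^{\chi(\tau_{\rm cov}-x_\star d)}/\log d\to\kappa/M_*$ in probability, which proves Theorem 1. ∎

## 6. Proof of Theorem 2

Now $b\ge3$, and we use the construction by marks. Let $\sigma_m$ be the first time at which $Z_t=m$. Then
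$$
\lambda\sigma_m-\log m\to-\log W\quad\text{almost surely}.\tag{9}
$$
The number of marks by time $\sigma_m$ is a sum of $m-1$ i.i.d. geometric variables of mean $\beta/\lambda$.

Put $\ell_0=\sqrt{\log d}$ and $\mathcal Y=\{y:\ell(y)\le\ell_0\}$. Lemma 6, with $r=\lambda^{-1}\log(d\log d)$, shows that
$$
\text{whp }\ \mathbb H\setminus\mathcal Y\text{ is covered by time }x_\star d+\lambda^{-1}\log d-c\sqrt{\log d}.\tag{10}
$$

For $f:\mathcal Y\to(0,\infty)$, let $G_f(\theta)=\log\sum_{y\in\mathcal Y}e^{-\theta f(y)}$, and let $\Theta(f)$ be the unique zero of $G_f$. Note that $G_f'\le-\min f$. Write $\mathrm{Ent}$ for Shannon entropy. The Gibbs variational principle $G_f(\theta)=\max_\nu[\mathrm{Ent}(\nu)-\theta\nu(f)]$, over probability measures on $\mathcal Y$, gives
$$
\Theta(f)=\max_\nu\frac{\mathrm{Ent}(\nu)}{\nu(f)},\qquad\text{attained at }\nu(y)=e^{-\Theta(f)f(y)}.\tag{11}
$$

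Fix $\alpha>0$ with $\alpha\chi/\lambda<1-1/p$, and set
$$
n=\lceil d^{1-\alpha}\rceil,\qquad\sigma=\sigma_n,\qquad s=\sigma+\log^2d,\qquad\varrho=(d/n)^{\chi/\lambda}.
$$
For $y\in\mathcal Y$ define
$$
H_v(y)=e^{-\chi s}R^{\mathrm{ov}(X_v(s),y)},\qquad H(y)=\sum_{v\in V_s}H_v(y).
$$
We first find the asymptotics of $\Theta(H)$, and then show that it determines the cover time.

### 6.1 Avoiding the early marks

Let $I_t$ be the set of coordinates that have received a mark anywhere in the tree by time $t$. When coordinate $i$ receives its first mark $(i,a)$, let $g_i$ be the smallest element of $\{1,2\}\setminus\{a\}$. This uses $b\ge3$. Put
$$
k_v(t)=\#\{i\in I_t:X_v(t)_i=g_i\},\qquad A(t)=\frac1{Z_t}\sum_{v\in V_t}R^{k_v(t)}\ge1 .
$$

**Lemma 9.** *If $m=O(d)$, then $A(\sigma_m)=O_{\mathbb P}(1)$. If $m=o(d)$, then $A(\sigma_m)\to1$ in probability.*

*Proof.* A split duplicates a uniformly chosen particle, so splits give $A$ zero drift. The first mark in a coordinate changes no $k_v$. Other marks increase a given $k_v$ by one at rate at most $|I_t|/d$. Hence $A(t)e^{-B(t)}$ is a nonnegative supermartingale, where
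$$
B(t)=\frac{R-1}d\int_0^t|I_u|\,du .
$$
Write $\sigma_{j+1}-\sigma_j=E_j/(\lambda j)$, with $E_j$ i.i.d. standard exponentials. Given the tree, the expected number of marks by time $\sigma_{j+1}$ is $(\beta/\lambda)\sum_{i\le j}E_i$. Therefore
$$
\mathbb EB(\sigma_m)\le\frac Cd\sum_{j<m}\frac1j\,\mathbb E\Big[E_j\sum_{i\le j}E_i\Big]\le\frac{Cm}d .
$$
Optional stopping gives $\mathbb E[(A(\sigma_m)-1)e^{-B(\sigma_m)}]\le1-\mathbb Ee^{-B(\sigma_m)}\le Cm/d$. Both claims follow from these two bounds. ∎

### 6.2 Asymptotics of $\Theta(H)$

**Proposition 10.** *There are deterministic $\theta_d$ with $c\varrho\le\theta_d\le C\varrho$ such that $\bar\theta:=e^{\chi\sigma}\theta_d$ satisfies*
$$
\Theta(H)/\bar\theta\to1\ \text{ in probability},\qquad\bar\theta\min H\ge cd\ \text{ whp}.
$$

*Proof.* Whp $|I_\sigma|\le\lceil d^{1-\alpha/2}\rceil$, and we work on this event. Enlarge $I_\sigma$ to an $\mathcal F_\sigma$-measurable set $I$ of exactly that size. Let $\mathrm{ov}'$ denote overlap outside $I$. Number the particles at time $\sigma$ by $1,\dots,n$, and set
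$$
F_j(y)=e^{-\chi\log^2d}\sum_{v\in V_s\text{ descending from }j}R^{\mathrm{ov}'(X_v(s),y)},\qquad F=\sum_{j=1}^nF_j .
$$
At time $\sigma$ all particles are zero outside $I$. So, given $\mathcal F_\sigma$, the $F_j$ are i.i.d. Up to a permutation of coordinates, which preserves $\mathcal Y$, their law does not depend on $\mathcal F_\sigma$. Let $\theta_d$ be a median of the resulting deterministic law of $\Theta(F)$. Clearly
$$
H\ge e^{-\chi\sigma}F,\qquad\text{so}\qquad\Theta(H)\le e^{\chi\sigma}\Theta(F).\tag{12}
$$

*Step 1: whp $\min F\ge cd/\varrho$.* Let $K$ be a large constant, and define $r$ by $ne^{\lambda r}=Kd$. By Chebyshev's inequality, whp $Z_{\sigma+r}\ge Kd/2$. Put $t=\log^2d-r$. For $u\in V_{\sigma+r}$ and fixed $y$, let
$$
Y_u=e^{-\chi t}\sum_{v\in V_s\text{ descending from }u}R^{\mathrm{ov}'(X_v(s),y)}.
$$
Given $\mathcal F_{\sigma+r}$, these variables are independent. Each stochastically dominates the version $Y$ started with no agreement outside $I$. Since $t|I|/d\to0$ and $t^2/d\to0$,
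$$
\mathbb EY=e^{(\lambda-\chi)t}\Big(1+\frac{R-1}b\big(1-e^{-\beta t/d}\big)\Big)^{d-|I|}\to1 .
$$
Also $\mathbb EY^p\le C$, by (5) and Lemma 4. Hölder's inequality then gives $\mathbb P(Y\ge1/2)\ge c_2$, with $c_2>0$ independent of $K$.

By the Chernoff bound, $\sum_uY_u\ge c_2Kd/8$ except with probability $e^{-c_2Kd/16}$. Choose $K$ so that this probability is $o(b^{-d})$. Since $F(y)=e^{-\chi r}\sum_uY_u$ and $e^{\chi r}=K^{\chi/\lambda}\varrho$, a union bound over $y$ proves the claim.

By (11), it follows that whp $\Theta(F)\le d\log b/\min F\le C\varrho$. Thus $\theta_d\le C\varrho$.

*Step 2: $\theta_d\ge c\varrho$.* Let $m=\lfloor\lambda d/(4\beta)\rfloor$. Whp $\sigma\le\sigma_m\le s$ and $|I_{\sigma_m}|\le d/2$. On this $\mathcal F_{\sigma_m}$-measurable event, let $\nu$ be uniform on the vertices that equal $g_i$ at each $i\in I_{\sigma_m}$ and are nonzero elsewhere. Then $\mathrm{Ent}(\nu)\ge(d/2)\log2$.

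Each such vertex has overlap $k_v(\sigma_m)$ with $X_v(\sigma_m)$. By (5), Lemma 9 and (9),
$$
\mathbb E[\nu(H)\mid\mathcal F_{\sigma_m}]\le e^{-\chi\sigma_m}\,m\,A(\sigma_m)=O_{\mathbb P}(d^{1-\chi/\lambda}).
$$
So $d^{\chi/\lambda}/\Theta(H)=O_{\mathbb P}(1)$ by (11). Now (12) and (9) give $\varrho/\Theta(F)=O_{\mathbb P}(1)$, which proves the claim.

*Step 3: $\Theta(F)/\theta_d\to1$ in probability.* Work given $\mathcal F_\sigma$. Let $G=G_F(\theta_d)$ and $G^{(j)}=G_{F-F_j}(\theta_d)$. Let $\nu^{(j)}$ be the probability measure proportional to $e^{-\theta_d(F-F_j)}$. By Jensen's inequality,
$$
0\le G^{(j)}-G=-\log\nu^{(j)}(e^{-\theta_dF_j})\le\theta_d\,\nu^{(j)}(F_j).
$$
The measure $\nu^{(j)}$ is independent of $F_j$. By (5), $\|F_j(y)\|_p\le CR^{\ell_0}=d^{o(1)}$ for every $y\in\mathcal Y$. So $\|G^{(j)}-G\|_p\le\varrho\,d^{o(1)}$.

Reveal $F_1,\dots,F_n$ in turn. Since $G^{(j)}$ does not depend on $F_j$, the $j$th martingale difference of $G$ has $L^p$ norm at most $2\|G^{(j)}-G\|_p$. By von Bahr–Esseen and the choice of $\alpha$,
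$$
\|G-\mathbb EG\|_p\le n^{1/p}\varrho\,d^{o(1)}\le d^{1/p+\alpha\chi/\lambda+o(1)}=o(d).
$$
As $\theta_d$ is a median of $\Theta(F)$, zero is a median of $G$. Hence $G=o_{\mathbb P}(d)$. By Step 1, $|\Theta(F)-\theta_d|\le|G|/\min F=o_{\mathbb P}(\varrho)$, and Step 2 gives the claim.

*Step 4: $\Theta(H)\ge(1-o_{\mathbb P}(1))e^{\chi\sigma}\Theta(F)$.* Let $\nu$ be the maximizer in (11) for $F$. By Steps 1–3, whp $\mathrm{Ent}(\nu)\ge\Theta(F)\min F\ge cd$.

Map $y\in\mathcal Y$ to $y'\in\mathcal Y$ by setting coordinate $i$ to $g_i$ for $i\in I_\sigma$, and to $1$ for $i\in I\setminus I_\sigma$. Let $\nu'$ be the image of $\nu$. The map is at most $b^{|I|}$-to-one, so
$$
\mathrm{Ent}(\nu')\ge\mathrm{Ent}(\nu)-|I|\log b=(1-o_{\mathbb P}(1))\,\mathrm{Ent}(\nu).
$$

Let $\mathcal G$ be generated by $\mathcal F_\sigma$, the tree, and the marks with coordinates outside $I$. Then $\nu$ and the $F_j$ are $\mathcal G$-measurable. If $v$ descends from $j$, its overlap with $y'$ on $I$ is at most $k_j(\sigma)$ plus the number of marks $(i,y_i')$, $i\in I$, on its line during $(\sigma,s]$. Given $\mathcal G$, this number is Poisson with mean at most $|I|\log^2d/d=o(1)$. Therefore
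$$
\mathbb E[\nu'(H)\mid\mathcal G]\le(1+o(1))\,e^{-\chi\sigma}\sum_jR^{k_j(\sigma)}\nu(F_j).
$$
By exchangeability, $\mathbb E[\nu(F_j)/\nu(F)\mid\mathcal F_\sigma]=1/n$. So the ratio $Q=e^{\chi\sigma}\nu'(H)/\nu(F)$ satisfies
$$
\mathbb E[Q\mid\mathcal F_\sigma]\le(1+o(1))A(\sigma).
$$
The right side tends to $1$ in probability by Lemma 9. Also $Q\ge1$, by (12) and the identity $F(y')=F(y)$. Hence $Q\to1$ in probability. Using $\nu'$ in (11) for $H$ proves the claim.

Steps 3 and 4 with (12) give the first assertion of the proposition. Steps 1 and 2 with (12) give the second. ∎

### 6.3 Removing large weights

Hitting probabilities are proportional to the weights $H_v(y)$ only when those weights are small. The next lemma shows that targets with a large weight make a negligible contribution.

Given $\theta$, call $y\in\mathcal Y$ *light* if $\theta H_v(y)\le1/d$ for all $v\in V_s$. Define
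$$
\Xi^-(\theta)=\sum_{y\text{ light}}e^{-\theta H(y)},\qquad
\Xi^+(\theta)=\sum_{y\in\mathcal Y}\exp\Big(-\sum_{v\in V_s}\min\{\theta H_v(y),1/d\}\Big).
$$
Then $\Xi^-\le e^{G_H}\le\Xi^+$.

**Lemma 11.** *If $\theta$ is a fixed positive multiple of $\bar\theta$, then $\Xi^-(\theta)/\Xi^+(\theta)\to1$ in probability.*

*Proof.* Let $\nu$ be the probability measure on $\mathcal Y$ proportional to the summands of $\Xi^+$. The ratio in question is $\nu(y\text{ is light})$.

Both $s$ and $\theta$ are functions of the unmarked tree. Condition on the tree, and on the locations and coordinates $i_e$ of all marks $e$. Their symbols $a_e$ remain independent and uniform. We claim that, for any set $B$ of marks before time $s$,
$$
\mathbb E\,\nu(y_{i_e}=a_e\text{ for all }e\in B)\le b^{-|B|}.\tag{13}
$$
To see this, also fix the symbols outside $B$. Let $\psi(y,a)$ be the summand of $\Xi^+$ at $y$ when the symbols on $B$ are $a$, and write $y_B=(y_{i_e})_{e\in B}$. Changing these symbols to agree with $y$ can only increase each particle's overlap with $y$. So $\psi(y,a)\ge\psi(y,y_B)$, and
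$$
\nu(y_B=a)\le\frac{\sum_{y:\,y_B=a}\psi(y,y_B)}{\sum_y\psi(y,y_B)}.
$$
The right side sums to one over the $b^{|B|}$ values of $a$. This proves (13).

Let $\mathcal M_v$ be the set of marks on the line of $v\in V_s$. For $y\in\mathcal Y$,
$$
R^{p\,\mathrm{ov}(X_v(s),y)}\le R^{p\ell_0}\prod_{e\in\mathcal M_v}\big(1+(R^p-1)\mathbf 1_{\{y_{i_e}=a_e\}}\big).
$$
Expanding the product and using (13), the expected $\nu$-average of the left side is at most $R^{p\ell_0}(1+(R^p-1)/b)^{|\mathcal M_v|}$. Given only the tree, $|\mathcal M_v|$ is Poisson with mean $\beta s$. Hence
$$
\mathbb E[\nu(y\text{ is not light})\mid\text{tree}]\le(d\theta)^p\sum_v\mathbb E[\nu(H_v^p)\mid\text{tree}]\le(d\theta R^{\ell_0})^p\,(Z_se^{-\lambda s})\,e^{-\zeta s}.
$$
This tends to zero in probability, since $\theta=O_{\mathbb P}(d^{\chi/\lambda})$ and $s\ge\log^2d$. ∎

### 6.4 Conclusion

Put $T(\theta)=x_\star d+\chi^{-1}\log(\theta/\gamma)$. For the process restarted at time $s$ and run until time $T(\theta)$, we have $\mu_{v,y}=\theta H_v(y)$.

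If $\theta$ is a fixed multiple of $\bar\theta$, then $T(\theta)$ is $\mathcal F_s$-measurable and equals $x_\star d+\lambda^{-1}\log d+O_{\mathbb P}(1)$. In particular, whp $|T(\theta)-s-x_\star d|\le d^{1/4}$.

Fix $\epsilon\in(0,1)$. By Proposition 10, the bound $G_H'\le-\min H$, and Lemma 11, there is $a=a(\epsilon)>0$ such that whp
$$
\Xi^+\big((1+\epsilon)\bar\theta\big)\le e^{-ad},\qquad\Xi^-\big((1-\epsilon)\bar\theta\big)\ge e^{ad}.
$$

**Upper bound.** By Proposition 5(b), for large $d$ the family of $v\in V_s$ hits $y$ by time $T((1+2\epsilon)\bar\theta)$ with conditional probability at least $\min\{(1+\epsilon)\bar\theta H_v(y),1/d\}$. So the conditional expected number of unvisited points of $\mathcal Y$ at that time is at most $\Xi^+((1+\epsilon)\bar\theta)\le e^{-ad}$. Together with (10), this gives $\tau_{\rm cov}\le T((1+2\epsilon)\bar\theta)$ whp.

**Lower bound.** Let $\theta=(1-\epsilon)\bar\theta$. Targets with $\theta H(y)>d\log b$ contribute at most $1$ to $\Xi^-(\theta)$. So for some integer $0\le j\le d\log b$, at least $e^{j+ad/2}$ light targets satisfy $\theta H(y)\in[j,j+1)$.

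A Hamming ball of radius $d/\sqrt{\log d}$ has $e^{o(d)}$ points. Greedy packing therefore gives an $\mathcal F_s$-measurable subset $\mathcal C$ of these targets that satisfies (A) and has $h=\log|\mathcal C|\ge j+1+ad/4$. Since $h\le d\log b$, every $y\in\mathcal C$ satisfies
$$
\mu_y\le\Big(1-\frac a{4\log b}\Big)h,\qquad\max_v\mu_{v,y}\le\frac1d .
$$
Whp $s\le2\log^2d$, and by many-to-one no line makes $d/2$ jumps by that time. So whp no point of $\mathcal Y$ is visited by time $s$. Lemma 7 now gives $\tau_{\rm cov}>T((1-\epsilon)\bar\theta)$ whp.

Since $\epsilon$ is arbitrary,
$$
\tau_{\rm cov}=x_\star d+\sigma+\chi^{-1}\log(\theta_d/\gamma)+o_{\mathbb P}(1).
$$
By (9) and the definition of $\varrho$, this is Theorem 2 with
$$
c_d=\frac\lambda\chi\log\frac{\theta_d}{\gamma\varrho}.\tag{14}
$$
The sequence $(c_d)$ is bounded by Proposition 10. The statement about the median follows because the Gumbel distribution function is continuous and strictly increasing. ∎
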